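# Gap Opening and Selection of the Pumping Direction in an Obliquely Introduced Optical Superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Thouless pumping of fermions on a square lattice with an oblique cosine superlattice. The pumped vector is known to obey a Diophantine equation, but this equation does not say whether a gap is open or which solution is realized. For commensurate superlattices with coprime periods, we prove that at strong modulation every gap with a unique shortest solution is open and pumps that solution. For periods 3 and 4, the lowest gap stays open at every modulation amplitude. For other superlattices, we find a transition at which the pumping along one axis is reversed. We then treat incommensurate superlattices in any dimension. For almost every wave vector and all large amplitudes outside a countable set, all gaps are open, so that every nonzero integer vector is pumped at a suitable filling. Exceptional amplitudes do occur. For every Diophantine wave vector, the spectrum is a Cantor set at all but countably many large amplitudes.

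## I. Introduction

A slow periodic change of an insulator transports a quantized number of particles [1], as has been observed with cold atoms [2]. For a one-dimensional (1D) cosine superlattice, the amount of pumping is the smallest solution of a Diophantine equation [3]. The gaps are known to be open, both for rational periods, apart from the central gap [4], and for irrational periods [5].

Matsuda, Tezuka, and Kawakami proposed a two-dimensional (2D) pump with an oblique superlattice [6]. They mapped it to the three-dimensional Hofstadter model [7–9] and obtained a Diophantine equation for the pumped vector. Its shortest solution was selected by counting orders of perturbation, in agreement with the window rule used for that model [7,8]. They also conjectured that the lowest gap of their main example never closes.

Order counting leaves a difficulty that is absent in 1D. Many lattice paths contribute at the lowest order, with different signs, and their sum can vanish. We know of no earlier proof that excludes this cancellation. A longer solution may also dominate at finite modulation, and window rules are known to fail on other lattices [10].

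Less is known for incommensurate superlattices. Cantor spectra in higher dimensions have been obtained for separable potentials [11] and, recently, for generic sawtooth potentials by Kachkovskiy, Parnovski, and Shterenberg [12], who regard a Cantor spectrum as less likely for analytic potentials. For chains with several frequencies, all gaps open for generic weak potentials [13,14]. That argument opens each gap with its own Fourier coefficient, so it does not cover a sum of cosines. A strong sum of two cosines can have no gaps at all [15].

In this study, we control the sum over paths by an algebraic argument. This proves the selection rule of Ref. [6] at strong modulation, and it gives a complete set of pumps for incommensurate superlattices. We also prove the conjecture of Ref. [6] for its example and show that it fails for other superlattices.

Section II treats commensurate superlattices and Sec. III incommensurate ones. Section IV gives our conclusions. The longer derivations are in the Appendices.

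## II. Pumping in a Commensurate Oblique Superlattice

### A. Model

We consider noninteracting fermions on $\mathbb Z^d$ with hopping $t$ and modulation amplitude $V$. In units of $V/2$, the one-particle Hamiltonian is

$$
(h\psi)(m)=-\epsilon\sum_{|e|=1}\psi(m+e)+U(m)\psi(m),\qquad U(m)=-2\cos(2\pi\alpha\cdot m-\phi), \tag{1}
$$

where $\epsilon=2t/V>0$ and $|m|=\sum_i|m_i|$. For $d=2$ this is the model of Ref. [6], with $\phi$ shifted by $\pi$. The transformation

$$
\hat\psi_l=e^{-il\phi}\sum_m\psi(m)e^{im\cdot(k+2\pi l\alpha)} \tag{2}
$$

sends $(h-E)\psi$ to $c_l\hat\psi_l-\hat\psi_{l+1}-\hat\psi_{l-1}$. It leads to the generalized Harper equation

$$
f_{l+1}+f_{l-1}=c_lf_l,\qquad c_l=-E-2\epsilon\sum_i\cos(k_i+2\pi l\alpha_i). \tag{3}
$$

By the *commensurate case* we mean $d=2$ and $\alpha=(p_x/q_x,p_y/q_y)$ in lowest terms, with coprime $q_x,q_y\ge2$. There are then $Q=q_xq_y$ bands. We call gap $r$ *open* if bands $r$ and $r+1$ never touch, so that its Chern numbers are defined. We call it *insulating* if, at each $\phi$, the energy ranges of these bands are also disjoint.

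### B. Diophantine Equation and Tunneling Amplitude

Let $P_i$ be the number of particles pumped in direction $i$ per bond as $\phi$ increases by $2\pi$. For an open gap $r$, the vector $P$ is one of the integer solutions $n=(u,v)$ of [6,7]

$$
\frac rQ\equiv\alpha\cdot n\pmod 1. \tag{4}
$$

For any $\alpha$ and $d$, let $\rho\in(0,1)$ be the fractional part of $\alpha\cdot n$. At $\phi_*=\pi\rho$, the sites $0$ and $n$ have the same energy $E_*=-2\cos\pi\rho$. Another site is detuned by

$$
D(m)=4\sin(\pi\alpha\cdot m)\sin(\pi\alpha\cdot m-\pi\rho)=e^{-i\pi\rho}(1-\zeta^m)(1-\zeta^{n-m}), \tag{5}
$$

where $\zeta_i=e^{2\pi i\alpha_i}$ and $\zeta^m=\prod_i\zeta_i^{m_i}$. The leading tunneling amplitude is $A_n\epsilon^{|n|}$, with

$$
A_n=\sum_{\gamma}\ \prod_{m\in\gamma\setminus\{0,n\}}\frac1{D(m)}. \tag{6}
$$

The sum runs over the shortest lattice paths from $0$ to $n$. It can vanish. For example, the three paths to $(2,1)$ give

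$$
A_{(2,1)}=\frac{\tan\pi\alpha_x+2\tan\pi\alpha_y}{16\tan\pi\alpha_y\,\sin^2\pi\alpha_x\,\sin^2\pi(\alpha_x+\alpha_y)}. \tag{7}
$$

**Lemma 1.** For $n\neq0$, we have $A_n\ne0$ in each of the following cases.

(a) The superlattice is commensurate, $|u|\le q_x/2$, and $|v|\le q_y/2$.

(b) The numbers $\zeta_1,\dots,\zeta_d$ are algebraically independent over $\mathbb Q$.

(c) The numbers $1,\alpha_1,\dots,\alpha_d$ are rationally independent, and $n$ lies on a coordinate axis.

*Proof.* By Eq. (5), $A_n$ equals a phase factor times $R_n(\zeta)$, where $R_n$ is a rational function with rational coefficients.

Choose an auxiliary wave vector $\beta$ such that $\beta\cdot n<1$ and $\beta_in_i>0$ whenever $n_i\neq0$. Every intermediate site of a shortest path satisfies $0<\beta\cdot m<\beta\cdot n$. For this wave vector all detunings in Eq. (6) are negative, so all terms have the same sign. Hence $R_n$ is finite and nonzero at $\zeta_i=e^{2\pi i\beta_i}$. In particular $R_n$ is not the zero function, which gives (b).

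For (a), take $\beta=(\pm1/q_x,\pm1/q_y)$ with the signs of $u$ and $v$. Since $q_x$ and $q_y$ are not both even, $\beta\cdot n<1$. By the Chinese remainder theorem, there is an integer $g$ coprime to $Q$ with $g\beta\equiv\alpha$ modulo $\mathbb Z^2$. The field automorphism $e^{2\pi i/Q}\mapsto e^{2\pi ig/Q}$ sends the nonzero value of $R_n$ for $\beta$ to its value for $\alpha$.

In case (c) there is only one path, and its detunings are nonzero. ∎

### C. Band Gaps and Pumped Amount

We return to the commensurate case and assume $\epsilon\le1/(2Q^3)$. Call a site *resonant* if $\alpha\cdot m\equiv0$ or $r/Q$ modulo 1. The tunneling amplitude to all orders is

$$
W_n=\sum_{\gamma:0\to n}\epsilon^{|\gamma|}\prod_{m\ \text{intermediate}}\frac1{U(m)-E}. \tag{8}
$$

Here the paths have any length $|\gamma|$ and no resonant intermediate site. We use $W_n$ in the region

$$
\Omega:\quad |E-E_*|\le4\epsilon,\qquad|\phi-\phi_*|\le4Q\epsilon .
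$$

A nonresonant site has $|D(m)|\ge16/Q^2$. In $\Omega$, therefore, $U(m)-E$ equals $D(m)$ up to a relative error of at most $Q^3\epsilon\le1/2$. Each factor in the product is at most $Q^2/8$ in modulus, and there are at most $4^L$ paths of length $L$ from a given site. Consequently,

$$
\text{the total absolute weight of all paths of length}\ \ge L\ \text{is at most}\ (\epsilon Q^2)^L. \tag{9}
$$

The following criterion is derived in Appendix A.

**Lemma 2.** Suppose that a solution $n$ of Eq. (4) satisfies

$$
|W_n|-\sum_{n'\ne n}|W_{n'}|>0\quad\text{throughout }\Omega, \tag{10}
$$

where $n'$ runs over the other solutions. Then gap $r$ is open and $P=n$. If the left side exceeds $(\epsilon Q^2)^{\min(q_x,q_y)}$, the gap is insulating.

**Theorem 1.** If Eq. (4) has a solution with $|u|<q_x/2$ and $|v|<q_y/2$, then gap $r$ is open and $P=(u,v)$ for all sufficiently large $V$. In particular, all $Q-1$ gaps open when $q_x$ and $q_y$ are odd.

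Indeed, $W_n=\epsilon^{|n|}[A_n+O(\epsilon)]$, and $A_n\ne0$ by Lemma 1(a). All other solutions are longer, so they contribute $O(\epsilon^{|n|+1})$ by Eq. (9).

For the lowest gap, $u$ and $v$ are coprime to $q_x$ and $q_y$, respectively. Theorem 1 therefore applies whenever $q_x,q_y\ge3$. All detunings are then positive, so $W_n\ge(\epsilon/6)^{|n|}$, and it is enough to require

$$
\epsilon<(6Q^2)^{-|n|-1}. \tag{11}
$$

The remaining gaps have two shortest solutions, such as $(\pm q_x/2,v)$. If their values of $|A_n|$ differ, Lemma 2 selects the larger one.

For $q_x=2$ and odd $r$, the gap is never open. The reflection $m_x\to-m_x$ is then a symmetry and forces $P_x=0$, whereas Eq. (4) requires odd $P_x$. Thus the three entries with $q_x=2$ in Table I of Ref. [6] are not realized in this model.

### D. Effects of a Finite Modulation Amplitude

The main example of Ref. [6] can be solved without perturbation theory (Appendix B).

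**Theorem 2.** For $\alpha=(1/3,1/4)$, the lowest gap is open and $P=(1,-1)$ for every $V>0$.

This behavior is not general, as shown in Appendix C.

**Theorem 3.** Let $q=4N+1$ and $\alpha=(1/q,\,2/(q+2))$, with $N$ sufficiently large. The lowest gap is insulating in both of the following ranges, and

$$
P=\begin{cases}(-2N,\,-N-1)&\text{for sufficiently small }\epsilon,\\ (2N+1,\,-N-1)&\text{for }q^{-N}\le\epsilon\le q^{-11}.\end{cases} \tag{12}
$$

The second vector lies outside the window $|u|<q_x/2$. It wins because its paths can follow a valley of the superlattice, whereas paths to the shortest solution must cross a ridge. The gap has to close between the two ranges. Together with Eq. (11), this shows that the value of $\ln(V/t)$ beyond which the shortest solution is always selected is of order $q\ln q$ for this family.

## III. Pumping in an Incommensurate Oblique Superlattice

### A. Model

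We now take any $d\ge2$ and a Diophantine wave vector,

$$
\operatorname{dist}(\alpha\cdot m,\mathbb Z)\ge\kappa|m|^{-\tau}\qquad(m\neq0). \tag{13}
$$

Almost every $\alpha$ satisfies this for some $\kappa,\tau>0$. We use three known facts.

**(F1)** The spectrum and the integrated density of states $\mathcal N(E)$ of Eq. (1) do not depend on $\phi$, and they coincide with those of Eq. (3). The function $\mathcal N$ is continuous in $(E,\epsilon)$, and its points of increase form the spectrum. An energy lies in the spectrum exactly when Eq. (3) has a nonzero bounded solution for some $k$ [16].

**(F2)** In a spectral gap, $\mathcal N\equiv\alpha\cdot n$ modulo 1 for a unique integer vector $n$. The gap and its label $n$ persist under small changes of $\alpha$ and $\epsilon$ [16]. The adiabatically pumped vector is $\partial\mathcal N/\partial\alpha$ [17], so $P=n$.

For $n\ne0$, the set on which $\mathcal N\equiv\alpha\cdot n$ is an interval or a point, with endpoints continuous in $\epsilon$. We call gap $n$ open or closed accordingly. An open gap is now always insulating.

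**(F3)** Let $S(k)=\begin{pmatrix}c_0&-1\\1&0\end{pmatrix}$ be the transfer matrix of Eq. (3). There is $\epsilon_0(\kappa,\tau,d)>0$ such that, for $\epsilon<\epsilon_0$, an energy is a closed gap if and only if

$$
T_0(k+2\pi\alpha)^{-1}S(k)T_0(k)=\pm1 \tag{14}
$$

for some real-analytic, $4\pi$-periodic function $T_0$ with values in $SL(2,\mathbb R)$. This is Eliasson's reducibility theorem [18] combined with the Moser–Pöschel criterion [19].

### B. Gap Structure and Pumped Amount

**Theorem 4.** Let $\alpha$ satisfy Eq. (13).

(a) If $A_n\neq0$, gap $n$ is open for all $\epsilon\in(0,\epsilon_0)$ except on a set with no accumulation point in $[0,\epsilon_0)$.

(b) For all but countably many $\epsilon\in(0,\epsilon_0)$, the spectrum is a Cantor set.

(c) Suppose also that the $\zeta_i$ are algebraically independent. Then, for all but countably many $\epsilon\in(0,\epsilon_0)$, all gaps are open at once. Every $n\in\mathbb Z^d\setminus\{0\}$ is pumped at the filling $\alpha\cdot n$ modulo 1.

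*Proof.* Appendix D shows that gap $n$ is open for all small $\epsilon>0$, in a range that depends on $n$. Let $\mathcal Z$ be the relatively closed subset of $(0,\epsilon_0)$ on which this gap is closed. Appendix E shows that every point of $\mathcal Z$ is either isolated or interior. The interior of $\mathcal Z$ is thus both open and closed in $(0,\epsilon_0)$. It is not the whole interval, so it is empty. This proves (a).

Part (c) follows from (a) and Lemma 1(b), since there are countably many labels.

For (b), apply (a) to the labels $(u,0,\dots,0)$, using Lemma 1(c). Their fillings are dense in $[0,1]$. When all these gaps are open, the spectrum contains no interval. It has no isolated points because $\mathcal N$ is continuous. ∎

The threshold $\epsilon_0$ does not depend on $n$. The hypotheses of (c) hold for almost every $\alpha$. An explicit example is $\alpha=(2^{1/3},4^{1/3})$. It is Diophantine by Liouville's inequality. Algebraic independence follows from Gelfond's theorem that $a^\beta$ and $a^{\beta^2}$ are algebraically independent for algebraic $a\ne0,1$ and cubic irrational $\beta$ [20], applied with $a=-1$.

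### C. Exceptional Amplitudes

In 1D, no gap closes at strong modulation [5]. In 2D, the exceptional set in Theorem 4(c) cannot be removed.

**Theorem 5.** For $d=2$ and suitable $\kappa,\tau$, there is a set of $\alpha$ of positive measure, satisfying the hypotheses of Theorem 4(c), for which gap $(2,1)$ is closed at some $\epsilon\in(0,\epsilon_0)$.

These wave vectors lie near the curve on which Eq. (7) vanishes (Appendix F). A similar difference between labels on and off the axes was found for sawtooth potentials in Ref. [12].

## IV. Conclusion

We have proved that a strong commensurate superlattice selects the shortest solution of the Diophantine equation whenever that solution is unique. The selection holds at every amplitude for the lowest gap of the $3\times4$ superlattice, while other superlattices undergo a transition to a longer solution. A typical strong incommensurate superlattice realizes every nonzero integer vector as a pump, outside a countable set of amplitudes that can be nonempty.

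Our results concern the adiabatic tight-binding model without a trap, and we have not estimated $\epsilon_0$. We leave open the case of non-coprime periods and the general case of two shortest solutions with equal $|A_n|$. We also do not know whether the spectrum is a Cantor set at the exceptional amplitudes.

## Appendix A: Derivation of the Selection Criterion

We label the sublattices by $j\equiv Q\alpha\cdot m$ modulo $Q$ and write $\psi(m)=e^{ik\cdot m}w_j$. Increasing $\phi$ by $2\pi/Q$ only shifts $j$ by one. It is therefore enough to consider $|\xi|\le\pi/Q$, where $\xi=\phi-\phi_*$.

On this interval, $U_1,\dots,U_{r-1}$ lie below $E_*$ and $U_{r+1},\dots,U_{Q-1}$ lie above it. Their distance from $E_*$ is at least $4\sin^2(\pi/2Q)\ge4/Q^2\ge48\epsilon$. The other two levels, $U_{0,r}=-2\cos(\phi_*\pm\xi)$, lie on opposite sides of $E_*$, with

$$
|U_{0,r}-E_*|\ge\frac{4|\xi|}{\pi Q}. \tag{A1}
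$$

For $|E-E_*|\le4\epsilon$, we eliminate the nonresonant sublattices from $h-E$ and obtain a $2\times2$ Schur complement $F$. The hopping has norm at most $4\epsilon$, so the elimination adds a term of norm at most $(4\epsilon)^2/(40\epsilon)<\epsilon$. The Neumann series gives

$$
F_{0r}=-\sum_{n'}W_{n'}e^{ik\cdot n'}, \tag{A2}
$$

where the sum runs over all solutions of Eq. (4).

By Eq. (10), $W_n$ has a constant sign $\sigma$ in $\Omega$. We add $-\eta\sigma\chi(\xi)e^{ik\cdot n}$ to the $(0,r)$ entry of $h$, and its conjugate to the $(r,0)$ entry. Here $\chi\ge0$ is smooth, equals 1 for $|\xi|\le4Q\epsilon$, and vanishes near $\xi=\pm\pi/Q$. We first raise $\eta$ from 0 to 1. We then lower the hopping to zero, keeping $\chi$ and $\Omega$ fixed.

The gap stays open during this deformation. At zero hopping and any $\eta$, the eigenvalues $r$ and $r+1$ enclose $E_*$. A degeneracy between them must therefore have $|E-E_*|\le4\epsilon$, and it requires $F=0$. By Eq. (A1), $F_{00}=0$ is possible only in $\Omega$. There $F_{0r}\ne0$. In the first stage this follows from Eq. (10). In the second stage the added term has modulus 1 and the rest is at most $5\epsilon$.

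At the end, the only occupied state that changes is

$$
|w\rangle=\cos\vartheta\,|0\rangle+\sigma e^{-ik\cdot n}\sin\vartheta\,|r\rangle ,
$$

where $\vartheta$ runs from $0$ to $\pi/2$. Its Berry connection is $i\langle w|\nabla_kw\rangle=n\sin^2\vartheta$. Thus one particle per cell of area $Q$ moves by $n$ in each of the $Q$ intervals of a cycle. The deformation preserves the Chern numbers, so $P=n$.

We now prove the last statement of Lemma 2. For $|\xi|>4Q\epsilon$, Eq. (A1) shows that $E_*$ separates the two bands. For $|\xi|\le4Q\epsilon$, we have $|U_0+U_r-2E_*|\le2\xi^2<3\epsilon$. Hence some $E$ with $|E-E_*|\le4\epsilon$ makes the $k$-average of $\operatorname{tr}F$ vanish.

The $k$-dependent parts of $F_{00}$ and $F_{rr}$ come from paths of length at least $\min(q_x,q_y)$. By Eq. (9) and the hypothesis, $|\operatorname{tr}F|/2<|F_{0r}|$. Therefore $\det F<0$ for all $k$, and $E$ lies strictly between bands $r$ and $r+1$.

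## Appendix B: Lowest Gap in the $q_x=3$, $q_y=4$ Case

The Bloch Hamiltonian is equivalent to Eq. (3) on a ring of 12 sites with a twisted boundary condition. Suppose that its two lowest eigenvalues coincide at $E$. Then all solutions of Eq. (3) have the same multiplier $\pm1$ over one period.

Let $K(c_i,\dots,c_j)$ be the determinant of the tridiagonal matrix with these diagonal entries and off-diagonal entries $-1$. By interlacing, $E$ is the lowest eigenvalue of every open segment of 11 sites. Hence $K>0$ for all shorter segments.

Let $f^{(i)}$ be the solution with $f_i=0$ and $f_{i+1}=1$, so that $f^{(i)}_j=K(c_{i+1},\dots,c_{j-1})$. Since $f^{(0)}_{-1}=-1$ and $f^{(0)}_{11}>0$, the multiplier is $-1$. Constancy of the Wronskian gives $f^{(i)}_j=-f^{(j)}_i$, and therefore

$$
f^{(i+6)}_{i+12}=-f^{(i+6)}_i=f^{(i)}_{i+6}. \tag{B1}
$$

Write $c_l$ as the sum of a period-3 sequence $(x,y,z)$ and a period-4 sequence $(\mu,\nu,-\mu,-\nu)$, where $\mu^2+\nu^2=4\epsilon^2$. Every cyclic shift of the first occurs together with every cyclic shift of the second. A translation by six sites reverses the sign of $(\mu,\nu)$ only. Equation (B1) thus says that the part of $K(x+\mu,y+\nu,z-\mu,x-\nu,y+\mu)$ odd in $(\mu,\nu)$ vanishes. This part is

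$$
\begin{aligned}
J(\mu,\nu)={}&\mu\left[J_0+\mu^2\nu^2-\nu^2z(x+y)-xy(\mu^2-\nu^2)\right]\\
&+\nu(x-y)\left[xyz-z-\mu^2(x+y-z)\right],
\end{aligned}
$$

with $J_0=z(x+y)(xy-1)-x^2y^2-x^2-y^2+1$. The equation $\nu J(\mu,\nu)-\mu J(\nu,-\mu)=0$ reads

$$
\mu\nu(\mu^2-\nu^2)(zx+zy-2xy)+(x-y)\Pi_z=0,
$$

where $\Pi_z=(\mu^2+\nu^2)(xyz-z)-2\mu^2\nu^2(x+y-z)$. We multiply by $z(x-y)$ and sum over the cyclic permutations of $(x,y,z)$. The first term sums to zero, leaving

$$
\sum_{\rm cyc}z(x-y)^2\,\Pi_z=0. \tag{B2}
$$

We next show that $\Pi_z>0$. Since $\Pi_z$ is unchanged under $(\mu,\nu)\to(\nu,-\mu)$, we may assume $\mu\nu=-g\le0$. Averaging $K>0$ over the two signs of $(\mu,\nu)$, for segments of one and two sites, gives $x,y,z>0$ and $xy>1$. The segments $(z+\mu,x+\nu,y-\mu)$ and $(x+\nu,y-\mu,z-\nu)$ give

$$
xyz-z>y+\mu^2x+g(y-z),\qquad xyz-z>x+\nu^2y+g(x-z).
$$

One of $\mu^2,\nu^2$ is at least $g$, so $xyz-z>g(x+y-z)$. It follows that

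$$
\Pi_z=(\mu^2+\nu^2-2g)(xyz-z)+2g\left[xyz-z-g(x+y-z)\right]>0 .
$$

The same holds for the cyclic permutations, so Eq. (B2) forces $x=y=z$. This is impossible for $\epsilon>0$. The gap is therefore always open, and Theorem 1 fixes $P=(1,-1)$.

## Appendix C: Derivation of the Reversal of Pumping

Here $Q=q(q+2)$ and $r=1$, and all path weights are positive. The vectors $n=(-2N,-N-1)$ and $n'=(2N+1,-N-1)$ satisfy

$$
\alpha\cdot n=-1+1/Q,\qquad\alpha\cdot n'=1/Q,\qquad |n|=3N+1,\qquad|n'|=3N+2 .
$$

Every other solution is longer than $q$. Since $|n|<q$, the first line of Eq. (12) follows from Theorem 1 and Lemma 2.

For a lower bound on $W_{n'}$, take the path that repeats the steps $(e_x,-e_y,e_x)$ $N$ times and ends with $(e_x,-e_y)$. Along it, $-1/q<\alpha\cdot m<2/q$, so $D(m)\le16\pi^2/q^2$. Hence

$$
W_{n'}\ge e^{-O(N)}\epsilon^{3N+2}q^{6N}. \tag{C1}
$$

Along any path to $n$, the quantity $\alpha\cdot m$ goes from $0$ to $-1+1/Q$ in steps of size at most $2/q$. It therefore visits each interval $[-(2i+1)/q,-(2i-1)/q)$ with $1\le i\le2N-1$. In the $i$th interval, $D(m)\ge16\min(i,2N-i)^2/q^2$. The product of these $2N-1$ bounds is

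$$
(4/q)^{4N-2}\,[N!\,(N-1)!]^2\ge e^{-O(N)}.
$$

A path of length $L$ has $L-2N$ further intermediate sites, so

$$
W_n\le e^{O(N)}\sum_{L\ge3N+1}(4\epsilon)^L(Q^2/8)^{L-2N}\le e^{O(N)}\epsilon^{3N+1}q^{4N}. \tag{C2}
$$

For $q^{-N}\le\epsilon\le q^{-11}$, we obtain

$$
\frac{W_n}{W_{n'}}\le\frac{e^{O(N)}}{\epsilon q^{2N}}\le e^{O(N)}q^{-N},\qquad
\frac{(\epsilon Q^2)^q}{W_{n'}}\le e^{O(N)}\epsilon^{N-1}q^{10N}\le e^{O(N)}q^{-N}.
$$

Both ratios tend to zero as $N\to\infty$. By Eq. (9), both conditions of Lemma 2 hold for $n'$.

## Appendix D: Gap Opening in the Incommensurate Case

We use the following consequence of (F1). Suppose that, for every $k$, there are bounded quadratic forms $I_l$ in $(f_l,f_{l+1})$ such that every real solution satisfies

$$
I_{l+1}-I_{l-1}\ge\delta\,(f_l^2+f_{l+1}^2),\qquad\delta>0. \tag{D1}
$$

A bounded solution is then square summable. Thus $I_l\to0$ at both ends, and summing Eq. (D1) gives $f=0$. Hence $E$ lies outside the spectrum.

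Fix $n\neq0$ and $\phi=\phi_*$. Put $\psi(0)=1$ and $\psi(n)=0$. At other sites, define

$$
\psi(m)=\sum_{\gamma:0\to m}\epsilon^{|\gamma|}\prod_{m'\in\gamma\setminus\{0\}}\frac1{U(m')-E},
$$

where the paths have at most $|n|+2$ steps and avoid $0$ and $n$ after the start. Repeated sites are counted with multiplicity. By the implicit function theorem, $(h-E)\psi$ vanishes at the origin for an energy $E_c(\epsilon)=E_*+E_2\epsilon^2+O(\epsilon^4)$. At this energy,

$$
(h-E_c)\psi=-b\,\delta_n+O(\epsilon^{|n|+3}),\qquad b=A_n\epsilon^{|n|}+B_n\epsilon^{|n|+2}+O(\epsilon^{|n|+4}). \tag{D2}
$$

The coefficient $B_n$ is the sum over paths of length $|n|+2$, plus the correction to Eq. (6) caused by $E_2$. Only finitely many detunings occur, so the estimates are locally uniform in $\alpha$.

Let $Y_l=e^{-in\cdot k/2}\hat\psi_l$ and $\theta_l=l\phi_*+n\cdot k/2$. Equation (2) gives, uniformly in $l$ and $k$,

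$$
Y_l=e^{-i\theta_l}+O(\epsilon),\qquad Y_{l+1}+Y_{l-1}-c_lY_l=be^{i\theta_l}+O(\epsilon^{|n|+3}).
$$

For a real solution $f$, set $w_l=f_lY_{l+1}-f_{l+1}Y_l$ and $I_l=\operatorname{Im}w_l^2$. Then

$$
w_l-w_{l-1}=f_l\left[be^{i\theta_l}+O(\epsilon^{|n|+3})\right].
$$

To leading order in $\epsilon$, the imaginary part of $e^{i\theta_l}(w_l+w_{l-1})$ is $-2f_l\sin\phi_*$. Therefore

$$
I_l-I_{l-1}=-2b\sin\phi_*\,f_l^2+O(\epsilon|b|+\epsilon^{|n|+3})(f_l^2+f_{l+1}^2). \tag{D3}
$$

Adding two consecutive steps, we see that $-\operatorname{sgn}(b)I_l$ satisfies Eq. (D1) whenever

$$
\epsilon\le1/C,\qquad|b|\ge C\epsilon^{|n|+3}, \tag{D4}
$$

for a sufficiently large constant $C$.

If $A_n\neq0$ or $B_n\ne0$, this holds for all small $\epsilon>0$, and $E_c(\epsilon)$ lies in a gap. The function $\mathcal N(E_c(\epsilon))$ is continuous and takes values in a countable set. It therefore equals its limit $\rho$ at $\epsilon=0$, so the gap is gap $n$.

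## Appendix E: Local Structure of a Gap Closing

We use Moser's counterterm method [21], which Puig and Simó applied to gap edges [13]. Only its simplest form is needed, and we include the proof.

Let gap $n$ be closed at $(E_1,\epsilon_1)$, with $\epsilon_1<\epsilon_0$. A subscript $+$ denotes evaluation at $k+2\pi\alpha$. Keeping $T_0$ from Eq. (14) fixed, define $G=\pm T_{0+}^{-1}ST_0$. This matrix is holomorphic in $(E,\epsilon)$ and in a strip $|\operatorname{Im}k|<s$, and it equals 1 at $(E_1,\epsilon_1)$.

We claim that near this point

$$
G=e^{X}\,T_+T^{-1}, \tag{E1}
$$

where $X$ is traceless and independent of $k$. Both $X$ and $T(k)$ are analytic in all variables and real for real arguments, with $X=0$ and $T=1$ at $(E_1,\epsilon_1)$.

To construct them, start from $M=T=1$ and define the error by $e^{\Delta}=T_+^{-1}M^{-1}GT$. The replacement $M\to Me^{\Xi}$, $T\to Te^{Z}$ changes $e^\Delta$ to

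$$
e^{-Z_+}\,e^{-T_+^{-1}\Xi T_+}\,e^{\Delta}\,e^{Z}.
$$

The linear terms cancel if $Z_+-Z=\Delta-T_+^{-1}\Xi T_+$. While $T$ is close to 1, a unique constant traceless matrix $\Xi=O(\|\Delta\|)$ makes the mean of the right side vanish. We solve for $Z$ with zero mean by Fourier series. On a strip narrower by $\delta$, Eq. (13) gives

$$
\|Z\|\le C\delta^{-\tau-d}\|\Delta\|,\qquad\|\Delta_{\rm new}\|\le C\delta^{-2(\tau+d)}\|\Delta\|^2 .
$$

Take $\delta=2^{-j-2}s$ at step $j=0,1,\dots$. The iteration converges uniformly on a small complex neighborhood of $(E_1,\epsilon_1)$, and $T$ stays close to 1. Each step is holomorphic in the parameters and preserves reality. This proves Eq. (E1), with $e^X=\lim M$.

Now differentiate Eq. (E1) with respect to $E$ at $(E_1,\epsilon_1)$ and average over $k$. If $(a_1,a_2)$ is the first row of $T_0$, then

$$
\partial_EX=\langle\partial_EG\rangle=\left\langle\begin{pmatrix}-a_1a_2&-a_2^2\\a_1^2&a_1a_2\end{pmatrix}\right\rangle .
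$$

Thus $\partial_E(X_{21}-X_{12})>0$, and there is an analytic curve $E(\epsilon)$ through $(E_1,\epsilon_1)$ on which $X$ is symmetric. At each point of the curve there are two possibilities.

If $X=0$, Eq. (14) holds with $T_0T$, and $E(\epsilon)$ is a closed gap by (F3).

If $X\ne0$, then $X^2=\|X\|^2\,1$. In the frame $T_0T$, solutions evolve as $\mathbf w_{l+1}=\pm\exp(T_+^{-1}XT_+)\mathbf w_l$. Near $\epsilon_1$, the form $\mathbf w_l^{\mathsf T}X\mathbf w_l$ increases in each step by $2\|X\|^2|\mathbf w_l|^2[1+o(1)]$. By Eq. (D1), $E(\epsilon)$ lies in an open gap.

In both cases $\mathcal N(E(\epsilon))$ lies in the countable set of gap fillings, so by continuity the label is always $n$. Near $\epsilon_1$, the set $\mathcal Z$ is therefore the zero set of the analytic function $X(E(\epsilon),\epsilon)$. Hence $\epsilon_1$ is an isolated or an interior point of $\mathcal Z$.

## Appendix F: Closing of the Gap $(2,1)$

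We first attach a sign to an open gap. Put $k=0$, so that $c_{-l}=c_l$, and let $f$ be the solution decaying as $l\to+\infty$. If $f_0(f_1-f_{-1})$ vanished, $f$ would be odd or even and hence an eigenfunction. The sign of this product is therefore constant as long as the gap stays open.

Under the condition (D4), this sign is that of $b$. Indeed, Eq. (D3) and $I_l\to0$ show that $I_0$ and $I_{-1}$ have the sign of $b$. Since $Y_{-l}=\overline{Y_l}$ at $k=0$,

$$
I_0+I_{-1}=-2Y_0\operatorname{Im}Y_1\;f_0(f_1-f_{-1}),
$$

and the prefactor is $2\sin\phi_*+O(\epsilon)>0$.

Take $n=(2,1)$. By Eq. (7), $A_n$ changes sign across the curve $\tan\pi\alpha_x=-2\tan\pi\alpha_y$. Consider the point of this curve with $\alpha_x=1/3$. There $\cos2\pi\alpha_y=1/7$, so $\alpha_y$ is irrational. The only detunings in $B_n$ that vanish there are $D(3,0)=D(-1,1)$. They enter through four paths of length five, with total weight

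$$
\frac{2}{D(1,0)D(2,0)D(3,0)}\left[\frac1{D(2,0)}+\frac1{D(3,1)}\right].
$$

At $\alpha_x=1/3$ we have $D(3,1)=D(2,0)$, so the bracket is nonzero. Thus $B_n$ diverges at this point and is nonzero on a nearby arc.

Almost every point of a curved analytic arc is Diophantine [22]. Choose such a point $\alpha_0$, with constants $\kappa_0,\tau_0$, and set $\kappa=\kappa_0/2$ and $\tau=\tau_0+4$. In a disk of radius $\delta$ about $\alpha_0$, Eq. (13) can fail only for $|m|>L=(\kappa_0/2\delta)^{1/(\tau_0+1)}$. These $m$ exclude a fraction $O(L^{2-\tau}/\delta)=O(1/L)$ of the disk. Hence $\alpha_0$ is a density point of the set defined by Eq. (13).

Fix a small $\epsilon_1<\epsilon_0(\kappa,\tau,2)$. By Appendix D and (F2), for all $\alpha$ near $\alpha_0$, gap $(2,1)$ is open at $\epsilon_1$ and has the sign of $B_n(\alpha_0)$. On one side of the curve, $A_n(\alpha)$ has the opposite sign, and so does the gap as $\epsilon\to0$. For these $\alpha$, the gap must close in $(0,\epsilon_1)$. Those that satisfy Eq. (13) have positive measure, and almost all of them have algebraically independent $\zeta_i$. This proves Theorem 5.
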